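\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Wbar}{\overline{W}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Smooth sections containing a large subscheme]{Smooth hypersurface sections containing a subscheme of large dimension over a finite field}
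\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{S:introduction}

We work over a finite field $\F_q$ of characteristic $p$. Fix a smooth quasi-projective subscheme $X \subseteq \PP^n$ of pure dimension $m$ and a closed subscheme $Z \subseteq \PP^n$, and let $V$ be the scheme $Z \cap X$. How many hypersurfaces of large degree contain $Z$ and cut $X$ smoothly? For $V$ smooth of dimension $\ell$, Poonen \cite{Poonen2008} showed that their density is positive if $m>2\ell$, and zero if $m \le 2\ell$. Gunther \cite{Gunther} and Wutz \cite{Wutz2016} removed the smoothness assumption. If $V_e$ is the reduced locally closed subscheme of $V$ where the fiber of $\Omega^1_V$ has dimension $e$, they showed that the density is positive exactly when
\begin{equation}\label{E:AK}
	e+\dim V_e<m \quad\text{for every nonempty $V_e$.}
\end{equation}
This is the condition that appears over infinite fields in \cite{KA}, and its analogue on each stratum is assumed in the stratified version in \cite{AB}.

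When \eqref{E:AK} fails, Wutz \cite{Wutz2017} bounds the singular locus of a typical section for smooth $V$. Smooth sections may nevertheless exist: Gunther \cite[\S1]{Gunther} notes that a double line in $\Aff^3$ lies on smooth surfaces of arbitrarily large degree, in exponentially small proportion. Our aim is to count the smooth sections without assuming \eqref{E:AK}. We obtain an upper bound with the optimal leading term in the exponent, for all $X$ and $Z$. For $X$ closed in $\Aff^n$, we show that this bound is attained as soon as one smooth section exists. For complete intersections with $m<2\ell$, we obtain an asymptotic formula.

Let $I=\bigoplus I_d$ be the saturated homogeneous ideal of $Z$ in $S=\F_q[x_0,\ldots,x_n]$, and write $H_f$ for the zero scheme of a form $f$. Call $f$ {\em singular at} a closed point $P \in X$ if $P \in H_f$ and $H_f \cap X$ fails to be smooth of dimension $m-1$ at $P$. Put
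\[
	\calP_d:=\{\, f \in I_d : H_f \cap X \text{ is smooth of dimension } m-1 \,\},
	\qquad \mu_d:=\frac{\#\calP_d}{\#I_d}.
\]
Every $f \in I_d$ is singular at the closed points of $V_m$, so we assume $V_m=\emptyset$.

For each $e$, take the irreducible components of $V_e$ of dimension at least $m-e$. Let $W$ be the closure in $X$ of the union of all these components, with its reduced structure, and let $\Wbar$ be its closure in $\PP^n$. Thus \eqref{E:AK} says that $W=\emptyset$. If $W \ne \emptyset$, let $k \ge 1$ be its dimension, and let $\delta$ be the sum of the degrees of the $k$-dimensional components of $\Wbar$. Put
\[
	\calA_d:=\{\, f \in I_d : f \text{ is singular at no closed point of } W \,\}.
\]
As usual, $\zeta_U(s):=\prod_P (1-q^{-s\deg P})^{-1}$, where $P$ runs over the closed points of $U$.

\begin{theorem}\label{T:main}
The following hold as $d \to \infty$.
\begin{enumerate}
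\item[(i)] We have $\#\calP_d=(\rho+o(1))\,\#\calA_d$, where
\[
	\rho:=\frac{1}{\zeta_{X-V}(m+1)\prod_{e<m}\zeta_{V_e-W}(m-e)}>0.
\]
In particular, for $d \gg 1$, the set $\calP_d$ is nonempty if and only if $\calA_d$ is.
\item[(ii)] If $W \ne \emptyset$, then for those $d$ with $\calP_d \ne \emptyset$,
\[
	\frac{\delta\, d^k}{k!}-O(d^{k-1}\log d) \;\le\; -\log_q \mu_d \;\le\; \frac{k\delta\, d^k}{k!}+O(d^{k-1}).
\]
\item[(iii)] Suppose that $\emptyset \ne W=\Wbar-H_G$ for a form $G$ of degree $b \ge 1$, and that $\calA_{d_0} \ne \emptyset$ for some $d_0$. Then for all large $d \equiv d_0 \pmod b$ we have $\calP_d \ne \emptyset$ and
\[
	-\log_q \mu_d=\frac{\delta\, d^k}{k!}+O(d^{k-1}\log d).
\]
\end{enumerate}
\end{theorem}

The case $W=\emptyset$ of (i) is the density formula of Poonen, Gunther and Wutz. If $X$ is closed in $\Aff^n=\{x_0 \ne 0\}$, one can take $G=x_0$ in (iii), whatever $Z$ is. For smooth $V$ the existence question then has an intrinsic answer.

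\begin{corollary}\label{C:affine}
Suppose that $V$ is closed in $\Aff^n$ and smooth of dimension $\ell$, with $\ell<m \le 2\ell$. If the conormal bundle of $V$ in $X$ has $\OO_V$ as a direct summand, then $\calP_d \ne \emptyset$ for all $d \gg 1$, and
\[
	-\log_q \mu_d=\frac{\deg \overline{V}}{\ell!}\,d^\ell+O(d^{\ell-1}\log d).
\]
Otherwise $\calP_d=\emptyset$ for every $d$.
\end{corollary}

For complete intersections we can determine $\mu_d$ itself.

\begin{theorem}\label{T:asymptotic}
Suppose that $Z$ is defined by forms $Q_1,\ldots,Q_r$ with $r \ge 1$, that $V$ is smooth and geometrically connected of dimension $\ell=m-r$, and that $m<2\ell$. Let $a=\max_i \deg Q_i$, and let $t$ be the number of $Q_i$ of degree $a$. Let $R$ be the homogeneous coordinate ring of $\overline{V}$, let $h(d)=\dim R_d$, and let $u(d)$ be the number of elements of $R_d$ with no zero on $V$. Then
\[
	\mu_d \sim \frac{1}{\zeta_{X-V}(m+1)}\cdot\frac{q^t-1}{q-1}\cdot\frac{u(d-a)}{q^{h(d-a)}}
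\]
as $d \to \infty$ through the integers with $u(d-a)>0$; these include all $d \ge a$ if $V \subseteq \Aff^n$. For the other $d$, we have $\mu_d=O\bigl(q^{-h(d-a)}\exp(-cd^{\ell-1})\bigr)$ for some $c>0$.
\end{theorem}

For example, if $X=\Aff^m$ and $Z$ is the closure of a linear subspace of dimension $\ell$ with $m/2<\ell<m$, then
\[
	\mu_d \sim \frac{(1-q^{-1})(q^{m-\ell}-1)}{1-q^{\ell-m-1}}\; q^{-\binom{d-1+\ell}{\ell}}.
\]
We do not obtain an asymptotic formula for $m=2\ell$, or for general $Z$ with $W \ne \emptyset$.

\begin{remark}
The logarithm in Theorem~\ref{T:main} cannot be omitted in general. Let $X=\{x \ne 0\} \subseteq \Aff^2$, and let $Z$ be the line $y=0$. Then $yg \in \calA_d$ exactly when $g(x,0)$ is a nonzero multiple of a monomial, so $\mu_d \sim \rho(q-1)d\,q^{-d}$.

Some hypothesis on $W$ is needed for the existence statement in (iii). If $V$ is smooth and projective with $\ell<m \le 2\ell$, then the conormal bundle twisted by $\OO(d)$ has nonzero top Chern class for $d \gg 1$, so $\calP_d=\emptyset$. If $C$ is an irreducible curve in a linear $Z=\PP^3 \subseteq \PP^5$ and $X=\PP^5-C$, then by (i), $\calP_d \ne \emptyset$ for infinitely many $d$ if and only if $C$ is a set-theoretic complete intersection in $\PP^3$ over $\F_q$.
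\end{remark}

Section~\ref{S:off} runs the closed point sieve of \cite{Poonen2004,Poonen2008}, in the form used in \cite{Gunther,Wutz2016}, uniformly on cosets. Along $W$ a different method is needed: in Sections \ref{S:rows} and~\ref{S:on} we count divisors with prescribed support. Section~\ref{S:structure} shows that almost every short row of forms without a common zero satisfies an affine-linear equation with constant coefficients.

All random choices are uniform and independent unless we say otherwise.

\section{Singular points off $W$}\label{S:off}

Since $f \in I_d$ vanishes on $V$, its differential along $X$ gives a well-defined section $\nabla f$ of the vector bundle $\Omega^1_X(d)|_W$. The map $f \mapsto \nabla f$ is $S$-linear, and $f \in \calA_d$ if and only if $\nabla f$ has no zero. Let $J \subseteq I$ be the kernel of $\nabla$. Then $\calA_d$ is a union of cosets of $J_d$.

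The homogeneous ideal $J$ contains the product of $I$ and the ideal of $\Wbar$. So we may fix $c$ such that $J_c$ generates $\II_Z(c)$ on $\PP^n-\Wbar$, where $\II_Z$ is the ideal sheaf of $Z$. In this section $f$ is a random element of a coset $f_0+J_d \subseteq I_d$, and all estimates are uniform in $f_0$.

We divide $X-W$ into the strata $X-V$ and $V_e-W$, and set $\nu=m+1$ on the first and $\nu=m-e$ on the others. By the definition of $W$, each nonempty stratum has dimension less than its $\nu$. A scheme of dimension $i$ has $O(q^{ij})$ closed points of degree $j$, so
\begin{equation}\label{E:convergence}
	\sum_{P \in X-W} q^{-\nu(P)\deg P}<\infty
	\qquad\text{and}\qquad
	\rho=\prod_{P \in X-W}\bigl(1-q^{-\nu(P)\deg P}\bigr)>0.
\end{equation}

\begin{lemma}[Singularities of low and medium degree]\label{L:low}
Let $P_1,\ldots,P_s$ be distinct closed points of $X-W$ with $(m+1)\sum \deg P_i \le d-c$. Then the events that $f$ is singular at $P_i$ are independent, with probabilities $q^{-\nu(P_i)\deg P_i}$.
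\end{lemma}

\begin{proof}
Let $Y_i$ be the first infinitesimal neighborhood of $P_i$ in $X$, and let $Y=\bigcup Y_i$. Then $f$ is singular at $P_i$ if and only if $f|_{Y_i}=0$. The module $\II_Z\cdot\OO_{Y_i}$ has length $\nu(P_i)$, because $\OO_{Y_i}$ has length $m+1$ and $\OO_{Z \cap Y_i}$ has length $0$ or $e+1$ according as $P_i \notin V$ or $P_i \in V_e$.

By \cite[Lemma~2.1]{Poonen2004}, the map $S_j \to H^0(Y,\OO_Y(j))$ is onto for $j \ge \dim H^0(Y,\OO_Y)$, hence for $j=d-c$. Multiplying by $J_c$, we see that $J_d \to H^0(Y,\II_Z\cdot\OO_Y(d))$ is onto. So $f|_Y$ is uniformly distributed in this space.
\end{proof}

\begin{lemma}[Singularities of high degree]\label{L:high}
The probability that $f$ is singular at a closed point of $X-W$ of degree greater than $\eta:=(d-c)/(m+1)$ tends to $0$ as $d \to \infty$.
\end{lemma}

\begin{proof}
We use the $p$th power decoupling of \cite[Lemma~2.6]{Poonen2004}. By quasi-compactness, it is enough to treat a small neighborhood $U$ of a closed point $P$ in its stratum. We may assume $U \subseteq \Aff^n$ and dehomogenize. Choose a random $f_1 \in f_0+J_d$, and random polynomials $g_1,\ldots,g_\nu$ of degree at most $\gamma:=\lfloor (d-c-1)/p \rfloor$.

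If $P \in V_e-W$, choose $t_1,\ldots,t_\nu \in J_c$ whose differentials along $X$ are independent at $P$, and put
\[
	f=f_1+g_1^pt_1+\cdots+g_\nu^pt_\nu.
\]
If $P \notin V$, choose $z \in J_c$ with $z(P) \ne 0$, and coordinate functions $t_1,\ldots,t_m$ whose differentials along $X$ are independent at $P$, and put
\[
	f=f_1+z\,(g_1^pt_1+\cdots+g_m^pt_m+g_{m+1}^p).
\]
In both cases $f$ is uniform on the coset. Take vector fields $\partial_i$ on $X$ near $P$ with $\partial_it_j=\delta_{ij}$. At a singular point of $f$ in $U$, the following $\nu$ functions vanish: $\partial_1f,\ldots,\partial_\nu f$ in the first case, and $\partial_1(f/z),\ldots,\partial_m(f/z),f/z$ in the second. After multiplication by a fixed polynomial $\sigma$ with no zero on $U$, the $i$th function is given on $U$ by
\[
	\varphi_i+\sigma g_i^p,
\]
where $\varphi_i$ is a polynomial of degree $O(d)$ depending only on $f_1,g_1,\ldots,g_{i-1}$.

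Let $\Sigma_i \subseteq U$ be the zero set of the first $i$ functions, so $\Sigma_0=U$. Suppose that $\Sigma_\nu$ contains a closed point $P'$ of degree $>\eta$. Since $\dim U<\nu$, the local dimension at $P'$ cannot drop at every step. So for some $i$, the $i$th function vanishes on a component of $\Sigma_{i-1}$ through $P'$.

Now fix $i$ and $f_1,g_1,\ldots,g_{i-1}$. By B\'ezout's theorem, $\Sigma_{i-1}$ has $O(d^{i-1})$ components. For each of them, the set of $g_i$ making $\varphi_i+\sigma g_i^p$ vanish on it is empty or a coset of the space of polynomials vanishing on it. By \cite[Lemma~2.5]{Poonen2004}, the fraction of polynomials of degree $\le\gamma$ vanishing at a given closed point of degree $>\eta$ is at most $q^{-\min(\gamma,\eta)}$. So the probability in question is $O(d^{m}q^{-\min(\gamma,\eta)})$.
\end{proof}

\begin{corollary}\label{C:coset}
The probability that $f$ is singular at no closed point of $X-W$ is $\rho+o(1)$, uniformly in $f_0$.
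\end{corollary}

\begin{proof}
Fix $j$. By Lemma~\ref{L:low}, for $d \gg 1$ the probability of having no singular point of degree $<j$ in $X-W$ is the corresponding partial product in \eqref{E:convergence}. By Lemmas \ref{L:low} and~\ref{L:high}, the probability of having one of degree $\ge j$ is at most $\sum_{\deg P \ge j}q^{-\nu(P)\deg P}+o(1)$. Let $d \to \infty$, and then $j \to \infty$.
\end{proof}

\section{Rows of forms without a common zero}\label{S:rows}

For a reduced closed subscheme $T \subseteq \PP^n$, let $\deg T$ be the sum of the degrees of all its irreducible components. Let $h_T(d)$ be the codimension in $S_d$ of the space of forms vanishing on $T$.

If the irrelevant ideal is not an associated prime of a graded quotient of $S$, then the Hilbert function of that quotient is nondecreasing, since there is a linear nonzerodivisor after a field extension. In particular, $h_T$ is nondecreasing.

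\begin{lemma}\label{L:divisors}
Let $C \subseteq \PP^n$ be an integral closed subscheme of positive dimension, with normalization $\widetilde{C}$. Let $B$ be a form of degree $\alpha \ge 1$ that is nonzero on $C$. Then the number of elements of $H^0(\widetilde{C},\OO(\beta))$ all of whose zeros are zeros of $B$ is at most
\[
	\bigl(3q(1+\beta/\alpha)\bigr)^{\alpha\deg C}.
\]
\end{lemma}

\begin{proof}
Put $\Delta=\deg C$, and measure degrees on $\widetilde{C}$ by the ample sheaf $\OO(1)$. The divisor of $B$ has degree $\alpha\Delta$, so it has at most $\alpha\Delta$ components. The divisor of a section being counted is supported on these and has degree $\beta\Delta$. The number of such effective divisors is at most
\[
	\binom{\alpha\Delta+\beta\Delta}{\alpha\Delta} \le \bigl(3(1+\beta/\alpha)\bigr)^{\alpha\Delta}.
\]
Two sections with the same divisor differ by a factor in the field $H^0(\widetilde{C},\OO)$. The degree of this field over $\F_q$ is the number of geometric components of $C$, which is at most $\Delta$.
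\end{proof}

\begin{proposition}\label{P:upper}
Fix $r,K \ge 1$, and let $d \ge 2$. Let $T \subseteq \PP^n$ be a reduced closed subscheme whose components have dimension at least $r$. Let $G$ be a form of degree $b$, with $1 \le b \le Kd$, that vanishes on no component of $T$. Let $f_1,\ldots,f_r$ be independent random forms of given degrees at most $Kd$, not necessarily uniform, such that
\begin{itemize}
\item[$(*)$] for every reduced closed $T' \subseteq T$ with no component in $H_G$, the restriction $f_i|_{T'}$ takes each value with probability at most $q^{-h_{T'}(d)}$.
\end{itemize}
Then the probability that $f_1,\ldots,f_r$ have no common zero on $T-H_G$ is at most
\[
	q^{-h_T(d)}\exp\bigl(O(b\,d^{r-1}\log d\cdot\deg T)\bigr),
\]
with an implied constant depending only on $q$, $r$ and $K$.
\end{proposition}

Here and below, zeros are taken over the algebraic closure. Uniform forms of degree at least $d$ satisfy $(*)$. So does $A+GD$, where $A$ is a fixed form of degree $b+d$ and $D$ is uniform in $S_d$.

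\begin{proof}
Let $T_0=T$, and let $T_j$ be the reduced closure of $(T_{j-1} \cap H_{f_j})-H_G$. By B\'ezout's theorem, $\deg T_j \le (Kd)^j\deg T$. For $j<r$, the components of $T_j$ have positive dimension. Take one more random form $g \in S_d$, and define
\[
	\pi_j:=\Prob(g \text{ vanishes on } T_j),
\]
which is also the expected value of $q^{-h_{T_j}(d)}$. Thus $\pi_0=q^{-h_T(d)}$, and the proposition follows from the next two claims.

\bigskip
\noindent{\em Claim 1:} $\Prob(T_r=\emptyset) \le \pi_{r-1}\exp(O(b\,d^{r-1}\log d\cdot\deg T))$.

\medskip
\noindent{\em Proof of Claim 1:}
Fix $f_1,\ldots,f_{r-1}$. If $T_r=\emptyset$, then on each component of $T_{r-1}$, every zero of $f_r$ is a zero of $G$. By Lemma~\ref{L:divisors}, this leaves at most $\exp(O(b\log d\cdot\deg T_{r-1}))$ values for $f_r|_{T_{r-1}}$. Each has probability at most $q^{-h_{T_{r-1}}(d)}$. Now average over $f_1,\ldots,f_{r-1}$.

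\bigskip
\noindent{\em Claim 2:} $\pi_j \le \pi_{j-1}\exp(O(d^j\deg T))$ for $1 \le j \le r-1$.

\medskip
\noindent{\em Proof of Claim 2:}
Fix $f_1,\ldots,f_{j-1}$. The point is to choose $g$ before $f_j$. Let $T'$ be the union of the components of $T_{j-1}$ on which $g$ vanishes, and $T''$ the union of the others. There are at most $2^{\deg T_{j-1}}$ possible pairs $(T',T'')$, and each occurs with probability at most $q^{-h_{T'}(d)}$.

Now fix $g$. If $g$ vanishes on $T_j$, then on each component of $T''$, every zero of $f_j$ is a zero of $gG$. By Lemma~\ref{L:divisors} with $\alpha=d+b$, this leaves at most $\exp(O(d\deg T_{j-1}))$ values for $f_j|_{T''}$. Each has probability at most $q^{-h_{T''}(d)}$. Since $h_{T'}+h_{T''} \ge h_{T_{j-1}}$, we obtain
\[
	\Prob(g \text{ vanishes on } T_j \mid f_1,\ldots,f_{j-1})
	\le q^{-h_{T_{j-1}}(d)}\exp\bigl(O(d\deg T_{j-1})\bigr).
\]
Averaging gives the claim.
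\end{proof}

\section{Singular points on $W$}\label{S:on}

In this section we assume $W \ne \emptyset$.

\begin{lemma}\label{L:on W}
If $\calA_d \ne \emptyset$, then
\[
	\frac{\delta\, d^k}{k!}-O(d^{k-1}\log d) \;\le\; -\log_q\frac{\#\calA_d}{\#I_d} \;\le\; \frac{k\delta\, d^k}{k!}+O(d^{k-1}).
\]
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_s$ be the $k$-dimensional components of $\Wbar$, with generic points $\eta_i$ and homogeneous coordinate rings $R^{(i)}$. If $\eta_i \in V_e$, put $r_i=m-e$. Then $1 \le r_i \le k$ by the definition of $W$.

Trivialize $\OO(1)$ at $\eta_i$ by a coordinate. By the conormal sequence, the values at $\eta_i$ of the $\nabla f$ span a subspace of dimension $r_i$ in $\Omega^1_X\otimes\kappa(\eta_i)$. Take coordinates with respect to a basis of this subspace, and clear denominators on a finite set of generators of $I$. This gives a homomorphism of graded modules
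\[
	\Phi_i\colon I/J \to R^{(i)}(\beta)^{r_i}
\]
for some $\beta \ge 0$, which we may take independent of $i$. There is a form $B_i$, of positive degree and nonzero on $Y_i$, such that $Y_i-H_{B_i}$ lies in $W$, and such that on this set the basis is regular, and the trivializing coordinate and the common denominator are invertible. At a point of $Y_i-H_{B_i}$ where $\Phi_i(f)$ vanishes, $\nabla f$ vanishes too.

The map $\Phi_i$ is surjective at $\eta_i$ by construction. It is also injective there: if $\nabla f$ vanishes at $\eta_i$, then $Bf \in J$ for any form $B$ vanishing on the other components of $\Wbar$. Since $I/J$ is supported on $\Wbar$, the kernel and cokernel of $\Phi=(\Phi_1,\ldots,\Phi_s)$ are supported in dimension less than $k$. So their parts of degree $d$ have dimension $O(d^{k-1})$.

If $f \in \calA_d$, then for each $i$ the $r_i$ entries of $\Phi_i(f)$ have no common zero on $Y_i-H_{B_i}$. By Proposition~\ref{P:upper}, the fraction of elements of degree $d$ in the target of $\Phi$ with this property is at most
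\[
	\prod_{i=1}^s q^{-h_{Y_i}(d+\beta)+O(d^{r_i-1}\log d)} \le q^{-\delta d^k/k!+O(d^{k-1}\log d)}.
\]
Passing to the image of $\Phi$ multiplies this bound by $q^{O(d^{k-1})}$. This proves the first inequality.

For the second, $\calA_d$ contains a coset of $J_d$, and
\[
	\dim I_d/J_d=\sum_i r_i\deg Y_i\,\frac{d^k}{k!}+O(d^{k-1}). \qedhere
\]
\end{proof}

\begin{lemma}\label{L:lower}
Under the hypotheses of Theorem~\ref{T:main}(iii), for $d \ge d_0$ with $d \equiv d_0 \pmod b$ we have
\[
	\frac{\#\calA_d}{\#I_d} \ge q^{-\delta d^k/k!-O(d^{k-1})}.
\]
\end{lemma}

\begin{proof}
Let $f_0 \in \calA_{d_0}$. Since $W$ is affine and $\nabla f_0$ has no zero, there is an $\OO_W$-linear map $\xi\colon \Omega^1_X(d_0)|_W \to \OO_W$ with $\xi(\nabla f_0)=1$. Let $R$ be the homogeneous coordinate ring of $\Wbar$. Then $f \mapsto \xi(\nabla f)$ is an $S$-linear map $I \to R[1/G]$ of degree $-d_0$. As $I$ is finitely generated, its image lies in $G^{-N}R$ for some $N$. So the image of $I_d$ has dimension at most
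\[
	h_{\Wbar}(d-d_0+Nb)=\delta d^k/k!+O(d^{k-1}).
\]
If $d=d_0+jb$, the fiber above $G^j$ contains $G^jf_0$. This fiber lies in $\calA_d$, because $G$ has no zero on $W$.
\end{proof}

\section{Rows of length less than the dimension}\label{S:structure}

Let $Y \subseteq \PP^n$ be a geometrically integral closed subscheme of dimension $\ell$, and let $U \subseteq Y$ be a nonempty open subset. Let $R$ be the homogeneous coordinate ring of $Y$, put $h=h_Y$, and let $u(d)$ be the number of elements of $R_d$ with no zero on $U$. Fix integers $b_1 \ge \cdots \ge b_r=0$, exactly $t$ of which are $0$. Define
\[
	F_d:=\bigoplus_{i=1}^r R_{d+b_i}, \qquad N:=q^{-h(d)}\,\#F_d,
\]
and let $\calU \subseteq F_d$ be the set of rows with no common zero on $U$. In this section $d$ is large, and $c$ denotes a positive constant that may change from line to line. All constants may depend on $Y$, $U$ and the $b_i$.

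\begin{proposition}\label{P:asymptotic}
If $1 \le r<\ell$, then
\[
	\#\calU=\left(\frac{q^t-1}{q-1}\,u(d)+O\bigl(\exp(-cd^{\ell-1})\bigr)\right)N.
\]
\end{proposition}

The case $r=1$ holds by definition, so assume $r \ge 2$. The idea is that Proposition~\ref{P:upper} applies also to hypersurface sections of $Y$, so many pairs of rows in $\calU$ are congruent modulo a form of degree close to $d$. Their differences provide directions of small degree along which $\calU$ has many points. The argument was suggested by the theorem of Hall and Ruzsa \cite{Hall,Ruzsa} that a slowly growing integer sequence preserving congruences is a polynomial, though we do not use that theorem.

Let $\Yt$ be the normalization of $Y$. Put $\Rt=\bigoplus_j H^0(\Yt,\OO(j))$ and $\Ft_j=\bigoplus_i \Rt_{j+b_i}$. Fix a nonzero homogeneous $G_0 \in R$ of positive degree such that $G_0\Rt \subseteq R$, and such that $Y-H_{G_0}$ is smooth and contained in $U$. In particular, $\dim\Rt_j=h(j)+O(j^{\ell-1})$. Linear independence of rows will always be over $\Frac R$, and $\varepsilon_1,\ldots,\varepsilon_r$ is the standard basis. We use the parameters
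\[
	w:=\lceil d^{1-1/\ell}\log d\rceil, \qquad \lambda:=(\log d)^{\ell+1},
\]
which satisfy
\begin{equation}\label{E:parameters}
	d^r\log d \le d^{\ell-1}\log d=o(w^\ell), \qquad w^\ell=o(\lambda d^{\ell-1}).
\end{equation}

For a nonzero effective Weil divisor $E$ on $\Yt$, let $I(E) \subseteq R$ be the ideal spanned by the forms whose divisor is at least $E$. Let $\omega(E) \ge 1$ be the least degree of a nonzero form in $I(E)$.

\begin{lemma}\label{L:Hilbert}
We have $\dim (R/I(E))_d \ge c\min(\omega(E),d)\,d^{\ell-1}$, uniformly in $E$.
\end{lemma}

\begin{proof}
Fix $y_0,\ldots,y_\ell \in R$ of the same degree $a$ with no common zero on $Y$. They define a finite morphism $\Yt \to \PP^\ell$. The image of a prime divisor $\Gamma$ is an irreducible hypersurface. On forms in $\F_q[y_0,\ldots,y_\ell]$, the order along $\Gamma$ is a positive multiple of the order along this hypersurface. Hence $I(E) \cap \F_q[y_0,\ldots,y_\ell]$ is principal, generated by a form of degree $\sigma \ge \omega(E)/a$ in the $y_i$.

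The Hilbert function of $R/I(E)$ is nondecreasing, because a form vanishing on no component of $E$ is a nonzerodivisor. So with $d'=\lfloor d/a\rfloor$,
\[
	\dim(R/I(E))_d \ge \sum_{i=0}^{\min(\sigma-1,d')}\binom{d'-i+\ell-1}{\ell-1} \ge c\min(\omega(E),d)\,d^{\ell-1}. \qedhere
\]
\end{proof}

\begin{lemma}[Translates of a row]\label{L:translates}
There is a constant $c_1>0$ with the following property. Let $s \in F_d$, let $0 \le w' \le w$, and let $v_1,\ldots,v_{r-1} \in \Ft_{w'}$ be linearly independent. Suppose that for random $D_1,\ldots,D_{r-1} \in R_{d-w'}$,
\[
	\Prob\Bigl(s+\sum_i D_iv_i \in \calU\Bigr) \ge \exp(-c_1\lambda d^{\ell-1}).
\]
Then some nonzero form in $R$ of degree $O(w'+\lambda)$ vanishes at all zeros on $\Yt$ of
\[
	\psi:=\det(v_1,\ldots,v_{r-1},s).
\]
In particular, $\psi \ne 0$.
\end{lemma}

\begin{proof}
Write $\det(v_1,\ldots,v_{r-1},x)=\sum_j\phi_jx_j$. The $\phi_j \in \Rt$ have degree $O(w'+1)$. Choose $j$ with $\phi_j \ne 0$, and put $G=G_0^2\phi_j \in G_0R$. By Cramer's rule there are homogeneous $A_i \in \Rt$, independent of the $D_i$, such that
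\[
	\phi_j\Bigl(s+\sum_i D_iv_i\Bigr)=\sum_i(A_i+\phi_jD_i)\,v_i+\psi\,\varepsilon_j.
\]
Let $T$ be the reduced closure in $Y$ of the zero set of $\psi$ on $Y-H_G$. If $T=\emptyset$, then $G$ is the required form. Otherwise, $s+\sum D_iv_i \in \calU$ implies that the $r-1$ forms $G_0^2A_i+GD_i$ have no common zero on $T-H_G$. Since $\deg G=O(d)$, Proposition~\ref{P:upper} bounds the probability of this by
\begin{equation}\label{E:translates}
	q^{-h_T(d-w')}\exp\bigl(O(d^{r-1}\log d\cdot\deg T)\bigr).
\end{equation}

If $\psi=0$, then $T=Y$ and \eqref{E:translates} is at most $\exp(-cd^\ell)$, contrary to the hypothesis. So $T$ is the image of a nonzero reduced divisor $E$ on $\Yt$, and its ideal in $R$ is $I(E)$. We have $\deg T \le \omega(E)\deg Y$ by B\'ezout's theorem, and $\omega(E)=O(d)$ because $G_0\psi \in I(E)$. Since $r<\ell$, Lemma~\ref{L:Hilbert} shows that \eqref{E:translates} is at most $\exp(-c_1\omega(E)d^{\ell-1})$ for a constant $c_1>0$. With this $c_1$, the hypothesis gives $\omega(E) \le \lambda$. The product of $G$ and a nonzero form of least degree in $I(E)$ has the required property.
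\end{proof}

Let $\calD$ be the set of $D \in R_{d-w}$ that cut $Y-H_{G_0}$ smoothly in dimension $\ell-1$ and vanish on no component of $Y \cap H_{G_0}$. The first condition has density $\zeta_{Y-H_{G_0}}(\ell+1)^{-1}>0$ by \cite[Theorem~1.1]{Poonen2004}. The second has density $1$, since those components have positive dimension. Therefore
\[
	\theta:=\frac{\#\calD}{2\,\#R_{d-w}}\,(\#\Ft_w)^{-(r-1)} \ge \exp(-O(w^\ell)).
\]
Say that $s \in \calU$ is {\em rich along} a linearly independent tuple $(v_1,\ldots,v_j) \in (\Ft_w)^j$ if
\[
	\Prob(s+D_1v_1+\cdots+D_jv_j \in \calU) \ge \theta^j
\]
for random $D_i \in R_{d-w}$. Let $\calU_j$ be the set of $s \in \calU$ that are rich along some $j$-tuple, so $\calU_0=\calU$.

\begin{lemma}[Most rows are rich]\label{L:rich}
We have $\#(\calU-\calU_{r-1}) \le N\exp(-cw^\ell)$.
\end{lemma}

\begin{proof}
It is enough to bound $\calE:=\calU_j-\calU_{j+1}$ for $0 \le j \le r-2$. For each $s' \in \calE$, fix a $j$-tuple $\mathbf{v}(s')$ along which it is rich. For $D \in \calD$, call $s \in \calE$ {\em $D$-mobile} if there are $s' \in \calE$ and $v \in \Ft_w$ such that $s'=s+Dv$ and $v$ is not in the span of $\mathbf{v}(s')$.

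Fix $D \in \calD$, and let $T$ be the reduced scheme $Y \cap H_D$. It has pure dimension $\ell-1 \ge r$ and degree $O(d)$. The multiples of $D$ vanish on it, so $h_T(d+b_i) \le h(d+b_i)-h(w)$. By Proposition~\ref{P:upper} with $G=G_0$, the number of restrictions to $T$ of rows in $\calU$ is at most
\[
	q^{\sum_{i<r}h_T(d+b_i)}\exp(O(d^r\log d)) \le Nq^{-(r-1)h(w)}\exp(O(d^r\log d)).
\]
The divisor of $D$ on $\Yt$ is reduced, so two rows with the same restriction to $T$ differ by an element of $D\Ft_w$.

Divide $\calE$ into classes according to the restriction to $T$, and pick one $s'$ in each class. A row in this class that is not $D$-mobile has the form $s'-Dv$ with $v \in \Ft_w$ in the span of $\mathbf{v}(s')$. Projection onto $j$ suitable coordinates is injective on this span, so there are at most $q^{(r-2)h(w)+O(w^{\ell-1})}$ such $v$. Hence the number of rows in $\calE$ that are not $D$-mobile is at most
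\[
	Nq^{-h(w)+O(w^{\ell-1})}\exp(O(d^r\log d)) \le N\exp(-cw^\ell),
\]
by \eqref{E:parameters}.

On the other hand, suppose that some $s \in \calE$ is $D$-mobile for at least half of the $D \in \calD$. There are at most $(\#\Ft_w)^{r-1}$ possible tuples $(\mathbf{v}(s'),v)$. So one of them, say $(v_1,\ldots,v_j,v)$, occurs for a fraction at least $\theta$ of all $D \in R_{d-w}$. For these $D$, the row $s+Dv$ is rich along $(v_1,\ldots,v_j)$. Thus $s$ is rich along $(v_1,\ldots,v_j,v)$, contradicting $s \notin \calU_{j+1}$.

So every $s \in \calE$ fails to be $D$-mobile for at least half of the $D \in \calD$. Averaging over $D$ gives $\#\calE \le 2N\exp(-cw^\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:asymptotic}]
Call a set of rows {\em negligible} if it has $O(N\exp(-cd^{\ell-1}))$ elements. We will cover all but a negligible part of $\calU$ by fewer and fewer affine subspaces of the form
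\[
	\Lambda(\phi,\psi):=\Bigl\{\, s \in F_d : \sum_i\phi_is_i=\psi \,\Bigr\}.
\]
Here $\phi \ne 0$, $\phi_i \in \Rt_{\kappa-b_i}$ and $\psi \in \Rt_{d+\kappa}$, for some $\kappa$ that we call the degree of $\phi$. Empty subspaces are discarded.

If $\phi_j \ne 0$, the image of $s \mapsto \sum\phi_is_i$ contains $\phi_jR_{d+b_j}$, so
\begin{equation}\label{E:size 1}
	\#\Lambda(\phi,\psi) \le Nq^{h(d)-h(d+b_j)}.
\end{equation}
Suppose in addition that the rational section $\phi_i/\phi_j$ has a nonzero polar divisor $E$ on $\Yt$. A form $f \in R$ with $f\phi_i \in \phi_jR$ lies in $I(E)$. So the image has dimension at least $h(d)+\dim(R/I(E))_{d+b_i}$, and Lemma~\ref{L:Hilbert} gives
\begin{equation}\label{E:size 2}
	\#\Lambda(\phi,\psi) \le N\exp\bigl(-c\min(\omega(E),d)\,d^{\ell-1}\bigr).
\end{equation}

\bigskip
\noindent{\em Claim 1:} Up to a negligible set, $\calU$ is covered by $\exp(O(w^\ell))$ subspaces $\Lambda(\phi,\psi)$.

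\medskip
\noindent{\em Proof of Claim 1:}
By Lemma~\ref{L:rich}, we need only cover the rows $s$ that are rich along some $(v_1,\ldots,v_{r-1})$. By \eqref{E:parameters} we have $\theta^{r-1} \ge \exp(-c_1\lambda d^{\ell-1})$, so Lemma~\ref{L:translates} applies. Thus $s \in \Lambda(\phi,\psi)$, where $\phi$ is the vector of signed maximal minors of $(v_1,\ldots,v_{r-1})$, and the zeros of $\psi$ are among those of a nonzero form of degree $O(w)$. There are $\exp(O(w^\ell))$ choices for $\phi$ and for this form. Lemma~\ref{L:divisors} then leaves $\exp(O(w\log d))$ choices for $\psi$.

\bigskip
\noindent{\em Claim 2:} Up to a negligible set, $\calU$ is covered by $\exp(O(\lambda^\ell))$ subspaces $\Lambda(\phi,\psi)$.

\medskip
\noindent{\em Proof of Claim 2:}
Since $w^\ell=o(\lambda d^{\ell-1})$, we may drop from the covering in Claim~1 every subspace $\Lambda$ with $\#(\Lambda \cap \calU) \le N\exp(-c\lambda d^{\ell-1})$. Let $\Lambda=\Lambda(\phi,\psi)$ be one that remains, and choose $j$ with $\phi_j \ne 0$.

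By \eqref{E:size 2}, each nonzero polar divisor $E$ of a ratio $\phi_i/\phi_j$ has $\omega(E) \le \lambda$. Divide the equation of $\Lambda$ by $\phi_j$, and multiply it by a nonzero form of least degree from each of these ideals $I(E)$. This leaves $\Lambda$ unchanged, and lets us assume that $\phi$ has degree $O(\lambda)$.

Now multiply the rows $G_0(\phi_j\varepsilon_i-\phi_i\varepsilon_j)$, for $i \ne j$, by suitable powers of a nonzero linear form. We obtain linearly independent rows $v_1,\ldots,v_{r-1}$ in a single $F_{w'}$, with $w'=O(\lambda)$. The subspace $\Lambda$ is stable under translation by each $R_{d-w'}v_i$. Hence $\#(\Lambda\cap\calU)/\#\Lambda$ is the average over $s \in \Lambda$ of the probability in Lemma~\ref{L:translates}. Since $\Lambda$ was not dropped and $\#\Lambda \le N$, that lemma applies to some $s \in \Lambda$. The determinant $\det(v_1,\ldots,v_{r-1},s)$ is a multiple of $\phi_j^{r-2}\psi$ in $\Rt$. So the zeros of $\psi$ are among those of a nonzero form of degree $O(\lambda)$. Counting as in Claim~1, we find $\exp(O(\lambda^\ell))$ possibilities for $(\phi,\psi)$.

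\bigskip
\noindent{\em End of proof:}
Since $\lambda^\ell=o(d^{\ell-1})$, we may drop from the covering in Claim~2 every subspace whose intersection with $\calU$ is negligible. By \eqref{E:size 1}, this removes those with $\phi_j \ne 0$ and $b_j>0$ for some $j$. By \eqref{E:size 2}, it removes those for which some $\phi_i/\phi_j$ has a pole. As $H^0(\Yt,\OO)=\F_q$, each remaining subspace can be written with $\phi \in \F_q^r$ supported on the $t$ indices where $b_i=0$, and with $0 \ne \psi \in R_d$. Such a subspace has exactly $N$ elements.

Suppose that $\psi$ has a zero on $U$, and let $C$ be a reduced component of $Y \cap H_\psi$ that meets $U$. Then $\deg C=O(d)$ and $h_C(d) \ge \binom{d+\ell-1}{\ell-1}$. From a fixed finite set of forms of positive degree cutting out $Y-U$, choose a form $G$ that is nonzero on $C$. Choose $j$ with $\phi_j \ne 0$. For random $s \in \Lambda(\phi,\psi)$, the $r-1$ entries other than $s_j$ are uniform and independent, and if $s \in \calU$, they have no common zero on $C-H_G$. By Proposition~\ref{P:upper},
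\[
	\#(\Lambda(\phi,\psi)\cap\calU) \le Nq^{-h_C(d)}\exp(O(d^{r-1}\log d)),
\]
so this subspace may be dropped too.

We are left with subspaces for which $\phi$ is constant and $\psi$ has no zero on $U$. Conversely, every such subspace is contained in $\calU$. There are $(q^t-1)u(d)/(q-1)$ of them, and any two meet in at most $Nq^{-h(d)}$ rows. Since $u(d) \le d^{O(1)}$ by Lemma~\ref{L:divisors}, the overlaps are negligible, and the proposition follows.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The set $\calP_d$ consists of the $f \in \calA_d$ that are singular at no closed point of $X-W$. Summing Corollary~\ref{C:coset} over the cosets of $J_d$ in $\calA_d$ gives (i). Part (ii) follows from (i) and Lemma~\ref{L:on W}. Part (iii) follows from (i), (ii) and Lemma~\ref{L:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:affine}]
Here $W=V$, and $x_0$ trivializes $\OO(1)$ on $V$. If $f \in \calP_d$, then $\nabla f$ is a nowhere vanishing section of the conormal bundle. As $V$ is affine, it spans a direct summand.

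Conversely, suppose that the conormal bundle has a nowhere vanishing section. Viewed as a coherent sheaf on $\Aff^n$, this bundle is a quotient of $\II_Z|_{\Aff^n}$. So the section lifts to a polynomial in the ideal of $Z \cap \Aff^n$. Homogenizing and multiplying by a power of $x_0$, we get an element of some $\calA_{d_0}$. Now apply Theorem~\ref{T:main}(iii) with $G=x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:asymptotic}]
Again $W=V$, so $\rho=\zeta_{X-V}(m+1)^{-1}$. For $d \gg 1$, the ideals $I$ and $(Q_1,\ldots,Q_r)$ agree in degree $d$. Hence $f=\sum f_iQ_i$ is uniform in $I_d$ when the $f_i \in S_{d-\deg Q_i}$ are chosen at random. We have $\nabla f=\sum f_i\nabla Q_i$, and the $\nabla Q_i$ are independent at each point of $V$. So $f \in \calA_d$ if and only if $f_1,\ldots,f_r$ have no common zero on $V$.

The hypothesis $m<2\ell$ says that $r<\ell$. Order the $Q_i$ by degree, and apply Proposition~\ref{P:asymptotic} with $Y=\overline{V}$, $U=V$, $b_i=a-\deg Q_i$, and $d-a$ in place of $d$. This gives
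\[
	\frac{\#\calA_d}{\#I_d}=\left(\frac{q^t-1}{q-1}\,u(d-a)+O\bigl(\exp(-cd^{\ell-1})\bigr)\right)q^{-h(d-a)},
\]
and Theorem~\ref{T:main}(i) completes the proof.
\end{proof}

\end{document}
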